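\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Non-Markovianity, information losses and quantum memory in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the gains and losses of trace distance, on which the Breuer-Laine-Piilo (BLP) measure of non-Markovianity is built, fix the error of a quantum memory up to a universal factor. For $d$ levels stored in any finite open system, let $L$ be the largest net loss of distinguishability of two initially orthogonal states, and $\epsilon$ the worst-case (diamond-norm) error of the best recovery. We prove that $L/2\le\epsilon\le 2(1+1/d)L$. We also bound the average recovery fidelity from both sides, which corrects an identity proposed for a qubit and extends it to every $d$. These results limit any revival of the memory in terms of the BLP measure. Solvable models show that the bounds have the optimal scaling, and that a weak memory can grow by an unbounded factor while the BLP measure vanishes.
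\end{abstract}
\maketitle

\section{Introduction}

An open quantum system leaks information to its environment, and a structured or slowly relaxing environment can later return part of it \cite{devega}. Many quantifiers of such non-Markovianity (NM) are available (see \cite{rivas,breuerRMP,gangwar} for reviews), and NM has been connected to advantages in metrology \cite{chin} and in communication \cite{bylicka}. The Breuer-Laine-Piilo (BLP) measure \cite{blp} is among the most widely used. It only requires following the trace distance between two states of the system, with no ancilla and no access to the environment.

Storing a quantum state asks for more than telling two states apart. A different measurement may be used for each pair, whereas a memory needs one recovery operation that restores all states, including their entanglement with other systems. Hinarejos, Ba\~nuls, P\'erez and de Vega \cite{hinarejos} compared the two notions for a qubit. Their main result writes the optimal average recovery fidelity as a balance of the gains and losses of trace distance along three orthogonal axes. It rests on a formula that Ref.~\cite{mazza} derives for general channels only as an upper bound, and we will see that equality can fail. Thus the balance says when a memory is bad, but it does not certify that a memory is good. Nor does it cover larger systems or worst-case inputs.

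Several related facts are known. Exact preservation of all trace distances is equivalent to exact correctability \cite{blume,ticozzi}. Approximate correctability has been characterized through the state of the environment \cite{ksw,beny} and bounded through relative entropies \cite{junge,iyer}, and the optimal diamond-norm error was recently shown to equal the optimal worst-case entanglement infidelity \cite{picozzi}. The optimal average recovery of a qubit channel is known explicitly \cite{karimipour}. In large dimension, nearly preserving all pairs of \emph{pure} states does not imply correctability \cite{hayden}. Dimension-free stability theorems exist when distances are also preserved in the presence of an ancilla \cite{ozawa}. They also exist, with a square-root error, when input and output have equal dimension \cite{eckhardt}, which excludes encoded memories. The closest result to ours is classical. Dor \cite{dor} proved that if probability densities obey $\|\sum_i a_i p_i\|_1\ge\theta\sum_i|a_i|$ for all real $a_i$, then there are disjoint sets, one for each $p_i$, on which it has mass at least $\theta^2$.

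Here we prove a quantum counterpart of Dor's theorem. It shows that the largest net loss of trace distance and the worst-case recovery error agree up to a constant factor, for every channel and in every dimension [Eq.~(\ref{main})]. To our knowledge, no dimension-independent bound of this kind was available. The same construction gives a valid form of the balance of Ref.~\cite{hinarejos} for any number of levels [Eq.~(\ref{average})], and it shows how much NM a revival of the memory requires [Eqs.~(\ref{rev1}) and (\ref{rev2})].

Section~\ref{theory} defines the quantities, constructs a recovery and derives the bounds. Section~\ref{models} tests them on a qubit in a random field (Sec.~\ref{qubit}) and on a large system (Sec.~\ref{large}). Three calculations are left to the appendices.

\section{Memory, losses and non-Markovianity}
\label{theory}

Let the information be stored in a subspace $A$, of dimension $d\ge2$, of the finite-dimensional Hilbert space $S$ of an open system. The evolution up to time $t$ defines a channel $\phi_t$ from $A$ to $S$, which we take to be continuous and piecewise smooth in $t$. A recovery is any channel $\cR$ from $S$ to $A$. The setting of Ref.~\cite{hinarejos} is $A=S=\mathbb{C}^2$.

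By a \emph{pair} $\alpha$ we mean two states $\rho_\alpha^\pm$ on $A$, pure or mixed, with orthogonal supports. With $\|\cdot\|$ the trace norm, its distinguishability is
\begin{equation}
\cD_\alpha(t)=\tfrac12\big\|\phi_t[\rho_\alpha^+-\rho_\alpha^-]\big\|=1+\mathcal N_\alpha(t)+\mathcal P_\alpha(t).
\end{equation}
As in Ref.~\cite{hinarejos}, the gains $\mathcal N_\alpha\ge0$ and the losses $\mathcal P_\alpha\le0$ are the integrals of $\dot\cD_\alpha$ over the times at which it is positive and negative, respectively. The BLP measure, for which orthogonal pairs suffice \cite{wissmann}, reads on an interval $[s,t]$
\begin{equation}
N(s,t)=\sup_\alpha\int_s^t du\,\max\{\dot\cD_\alpha(u),0\}.
\end{equation}
Since the pairs lie in $A$, it is at most the BLP measure of the whole system. We define the \emph{net loss} as
\begin{equation}
L(t)=\max_\alpha\big[\,|\mathcal P_\alpha(t)|-\mathcal N_\alpha(t)\,\big]=1-\eta(t),\qquad \eta(t)=\min_\alpha\cD_\alpha(t).
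\end{equation}
We omit $t$ when it is fixed. Every traceless Hermitian operator is a multiple of some $\rho_\alpha^+-\rho_\alpha^-$, so
\begin{equation}
\|\phi[X]\|\ge\eta\|X\|\qquad\text{whenever } X=X^\dagger,\ \tr X=0.
\label{expansion}
\end{equation}

We quantify the memory in two ways. The first is the worst-case error
\begin{equation}
\epsilon=\min_{\cR}\tfrac12\|\cR\phi-\id\|_\diamond .
\end{equation}
The quantity being minimized is the largest trace distance between the stored and the recovered state, where the input may be entangled with a reference system \cite{watrous}. The second is the optimal fidelity $F^\opt$ averaged over pure inputs, as used in Ref.~\cite{hinarejos}. We rescale it so that a random guess scores $0$ and a perfect memory scores $1$:
\begin{equation}
f=\frac{dF^\opt-1}{d-1}=\frac{d^2F_e^\opt-1}{d^2-1},\qquad F_e^\opt=\max_\cR F_e(\cR\phi).
\label{deff}
\end{equation}
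The second equality is the standard relation with the entanglement fidelity $F_e$ \cite{horodecki}. For a channel $\cT$ on $A$ with Kraus operators $K_i$, one has $d^2F_e(\cT)=\sum_i|\tr K_i|^2$, which is also the trace of $\cT$ as a linear map. Both $f$ and $1-\epsilon$ are at most $F_e^\opt$.

The first step is to assemble one recovery from many incompatible measurements. We call a finite family of Hermitian operators $G_j$ on $A$ a \emph{frame} if, for all $X$,
\begin{equation}
\sum_jG_jXG_j=\frac{\tr X}{d}\openone,\qquad\text{or equivalently}\qquad \sum_jG_j\tr(G_jX)=\frac Xd .
\label{frame}
\end{equation}
In components, both conditions say that $\sum_j(G_j)_{ab}(G_j)_{ce}=\delta_{bc}\delta_{ae}/d$. By the second one, the real symmetric matrix $\Gamma_{jl}=d\tr(G_jG_l)$ is a projector. Now take any Hermitian operators $E_j$ on $S$ with $\sum_jE_j^2\le\openone$. With orthonormal bases $\{|a\rangle\}$ of $A$ and $\{|m\rangle\}$ of $S$, we define
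\begin{equation}
R_{ma}=\sqrt d\sum_jG_j|a\rangle\langle m|E_j,\qquad\text{so that}\qquad
\sum_{m,a}R_{ma}^\dagger R_{ma}=\sum_{j,l}\Gamma_{jl}E_jE_l\le\sum_jE_j^2\le\openone .
\label{decoder}
\end{equation}
Hence the $R_{ma}$ can be completed to the Kraus operators of a recovery $\cR$. This is a variant of the averaging isometry of Gowers and Hatami \cite{gowers}, an idea also used for operator reconstruction in Ref.~\cite{akers}.

Let $V_k$ be Kraus operators of $\phi$. The products $R_{ma}V_k$ are among the Kraus operators of $\cR\phi$. The coefficients $c_{mak}=\langle a|V_k^\dagger|m\rangle/\sqrt d$ form a unit vector, because $\sum_k\tr V_k^\dagger V_k=d$. By the unitary freedom of Kraus representations,
\begin{equation}
K=\sum_{m,a,k}c_{mak}R_{ma}V_k=\sum_jG_j\,\phi^\dagger[E_j]
\label{K}
\end{equation}
is itself a Kraus operator of $\cR\phi$. By this we mean that $X\mapsto\cR\phi[X]-KXK^\dagger$ is completely positive. Here $\phi^\dagger[E]=\sum_kV_k^\dagger EV_k$.

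The second step is to make $K$ large on a given state $\rho$ of $A$. Appendix~\ref{appA} constructs, for each $\rho$, probabilities $p_j$ and Hermitian unitaries $W_j$ such that $G_j=\sqrt{p_j}\,W_j$ is a frame and the operators $X_j=(\rho W_j+W_j\rho)/2$ obey
\begin{equation}
\sum_jp_j\|\phi[X_j]\|\ge\kappa,\qquad \kappa=\eta-\frac{\min\{\eta,1-\eta\}}{d}.
\label{kappa}
\end{equation}
The reason is that each $X_j$ has unit trace norm and is nearly traceless on average, so that Eq.~(\ref{expansion}) nearly applies to it. We choose $E_j=\sqrt{p_j}\,\sgn\phi[X_j]$, which corresponds to the optimal measurement for telling the positive part of $X_j$ from its negative part. Then Eq.~(\ref{K}) gives
\begin{equation}
\mathrm{Re}\tr(\rho K)=\sum_jp_j\tr\big(\phi[X_j]\,\sgn\phi[X_j]\big)\ge\kappa .
\label{foreach}
\end{equation}

The third step removes the dependence on $\rho$ by a minimax argument, as is common in this context \cite{ksw,beny}. Let $\mathcal K$ be the closure of the set of all operators (\ref{K}), over all frames and all admissible $E_j$. It is convex: joining the families $(\sqrt\mu\,G_j,\sqrt\mu\,E_j)$ and $(\sqrt{1-\mu}\,G'_j,\sqrt{1-\mu}\,E'_j)$ yields $\mu K+(1-\mu)K'$. It is compact, since Kraus operators are contractions. Each of its elements is a Kraus operator of some $\cR\phi$, since the set of recoveries is compact. The minimax theorem and Eq.~(\ref{foreach}) give
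\begin{equation}
\max_{K\in\mathcal K}\min_\rho\mathrm{Re}\tr(\rho K)=\min_\rho\max_{K\in\mathcal K}\mathrm{Re}\tr(\rho K)\ge\kappa .
\end{equation}
Thus a single $K\in\mathcal K$ has $\mathrm{Re}\langle\psi|K|\psi\rangle\ge\kappa$ for all unit vectors, and so all its singular values are at least $\kappa$. For $\kappa>0$ the operator $\kappa K^{-1}$ is then a contraction, and it is a Kraus operator of some channel on $A$. Appending that channel to $\cR$ produces a recovery $\cR_*$ for which $\kappa\openone$ is a Kraus operator of $\cR_*\phi$. In other words,
\begin{equation}
\cR_*\phi=\kappa^2\,\id+(1-\kappa^2)\,\mathcal E
\label{mixture}
\end{equation}
for some channel $\mathcal E$. The same statement is trivial for $\kappa=0$. It follows that $\epsilon\le1-\kappa^2\le2(1-\kappa)$.

Conversely, a recovery cannot increase a trace distance, and the best one returns each state of a pair to within $\epsilon$ of its initial value. The triangle inequality gives $\cD_\alpha\ge1-2\epsilon$. Since $1-\kappa\le(1+1/d)L$, we arrive at our main result: for every evolution and at every time,
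\begin{equation}
\boxed{\ \frac{L}{2}\;\le\;\epsilon\;\le\;1-\kappa^2\;\le\;2\Big(1+\frac1d\Big)L\;\le\;3L\ }
\label{main}
\end{equation}
with $\kappa$ given by Eq.~(\ref{kappa}) and $\eta=1-L$.

The balance of gains and losses therefore determines the error of the memory within a factor of six, whatever the sizes of $A$ and $S$. The bound is also informative for very noisy evolutions, where it gives $1-\epsilon\ge(1-1/d)^2\eta^2$. Its left side is attained in every dimension by the dephasing channel $X\mapsto(1-p)X+pWXW$, with $p\le1/2$ and $W\neq\pm\openone$ a Hermitian unitary. Indeed $\epsilon\le p$, and any $X$ with $WXW=-X$ shows that $L\ge2p$.

Equation~(\ref{main}) also controls entangled probes. For independent memories with net losses $L_i$, the product of their recoveries has error at most $3\sum_iL_i$. Hence no orthogonal pair of joint states loses more than $6\sum_iL_i$, even if it is entangled with an arbitrary noiseless ancilla.

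We now turn to the average fidelity, for which a fixed list of pairs is enough. Fix a rank $r\le d/2$ and take pairs $\rho_\alpha^\pm=\Pi_\alpha^\pm/r$, where $\Pi_\alpha^\pm$ are mutually orthogonal projectors of rank $r$. Write $B_\alpha=\Pi_\alpha^+-\Pi_\alpha^-$, and choose probabilities $w_\alpha$ such that
\begin{equation}
\sum_\alpha w_\alpha B_\alpha\tr(B_\alpha X)=\frac{2r}{d^2-1}X\qquad\text{whenever }\tr X=0 .
\label{axes}
\end{equation}
Three orthogonal axes of a qubit satisfy this with equal weights, and so do the nontrivial Pauli strings of several qubits. In general, the uniform average over all such pairs satisfies it by Schur's lemma, and Carath\'eodory's theorem reduces that average to a finite one. A bar will denote the average with weights $w_\alpha$.

By Eq.~(\ref{axes}), the operators $G_0=\openone/d$ and $G_\alpha=[w_\alpha(d^2-1)/(2rd)]^{1/2}B_\alpha$ form a frame. Computing the trace of $\cT=\cR\phi$ in this frame, and using $\tr(B_\alpha\cT[B_\alpha])\le\|\phi[B_\alpha]\|=2r\cD_\alpha$, we find
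\begin{equation}
d^2F_e(\cT)=d\sum_j\tr(G_j\cT[G_j])\le1+(d^2-1)\overline{\cD}.
\end{equation}
For a lower bound, put $g_j=\|\phi[G_j]\|$ and $E_j=g_j(\sum_lg_l^2)^{-1/2}\sgn\phi[G_j]$ in Eq.~(\ref{K}). Then
\begin{equation}
d^2F_e^\opt\ge|\tr K|^2=\sum_jg_j^2=1+(d^2-1)\frac{2r}{d}\,\overline{\cD^2}.
\end{equation}
Inserting both estimates in Eq.~(\ref{deff}) gives
\begin{equation}
\frac{2r}{d}\,\overline{(1+\mathcal N+\mathcal P)^2}\;\le\;f\;\le\;1+\overline{\mathcal N}+\overline{\mathcal P}.
\label{average}
\end{equation}
For even $d$ we can take $r=d/2$, and the prefactor is one. For a qubit, the upper bound is that of Ref.~\cite{mazza}, and the main result of Ref.~\cite{hinarejos} asserts that it is always an equality. The lower bound is the guarantee that survives in general. It is akin to the quadratic estimates for the pretty good recovery \cite{barnum} and to bounds on the average contraction of the trace distance by the purity of the Choi state \cite{ibarrondo}.

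Finally, we bring in the NM. For $s<t$ every pair obeys $\cD_\alpha(t)\le\cD_\alpha(s)+N(s,t)$. In particular $L(s)\le L(t)+N(s,t)$, and Eq.~(\ref{main}) gives
\begin{equation}
\epsilon(s)\le2\Big(1+\frac1d\Big)\big[\,2\epsilon(t)+N(s,t)\,\big].
\label{rev1}
\end{equation}
Similarly $f(t)\le\overline{\cD}(s)+N(s,t)$. Using $\overline{\cD}\le(\overline{\cD^2})^{1/2}$ and Eq.~(\ref{average}) with $r=\lfloor d/2\rfloor$, we obtain
\begin{equation}
f(t)\le\sqrt{\nu f(s)}+N(s,t),
\label{rev2}
\end{equation}
where $\nu=1$ for even $d$ and $\nu=d/(d-1)$ for odd $d$. No divisibility of the evolution has been assumed. Without backflow, the error can fall by at most a constant factor, and $f$ can rise at most to $\sqrt{\nu f}$. Any larger revival must show up in the BLP measure.

\section{Memories in solvable environments}
\label{models}

\subsection{A qubit in a random field}
\label{qubit}

Consider a qubit with Hamiltonian $\omega\,\hat n\cdot\vec\sigma/2$, where the unit vector $\hat n$ is static and uniformly random. Averaging the rotations multiplies the Bloch vector by
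\begin{equation}
\lambda(t)=\tfrac13(1+2\cos\omega t),
\end{equation}
so that $\cD_\alpha=|\lambda|$ for every pair. This is a Pauli channel with probabilities $p_0=(1+3\lambda)/4$ and $p_{x,y,z}=(1-\lambda)/4$. For Pauli channels $F_e^\opt$ is the largest of the four probabilities \cite{karimipour}, and therefore
\begin{equation}
f=\max\{\lambda,-\lambda/3\}.
\end{equation}

At $\omega t=\pi/2$ and at $\omega t=\pi$ all distinguishabilities equal $1/3$. At the first time $f=1/3$, which attains the upper bound in Eq.~(\ref{average}). At the second time $f=1/9$, which attains the lower bound. There $F^\opt=5/9$, while the identity of Ref.~\cite{hinarejos} gives $2/3$ for every choice of axes. No formula in terms of the instantaneous distinguishabilities can therefore be exact. The identity does hold for the amplitude damping model solved in that work, with the quantization axes, because undoing the phase rotation attains the upper bound.

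Equation~(\ref{rev2}) is saturated here for $\omega s=4\pi/3$ and $4\pi/3\le\omega t\le2\pi$, where $f(s)=0$ and $f(t)=N(s,t)=\lambda(t)$. The tightness of Eq.~(\ref{average}) is not special to a qubit. Depolarizing channels with $\lambda\ge0$ attain its upper bound for every $d$, and Appendix~\ref{appC} gives channels that attain its lower bound as $d\to\infty$, at $f=1/2$.

\subsection{Larger systems}
\label{large}

Suppose now that the environment shuffles the stored system among $n-1$ others, each in the state $\tau=\openone/d$:
\begin{equation}
\Lambda[X]=\frac1n\sum_{i=1}^n\tau^{\otimes(i-1)}\otimes X\otimes\tau^{\otimes(n-i)}.
\end{equation}
We take $n$ and $d$ even. Appendix~\ref{appB} shows that this channel has
\begin{equation}
F_e^\opt\le\frac1n+\frac1d,\qquad \eta\ge c_n=2^{-n}\binom{n}{n/2}\simeq\sqrt{\frac{2}{\pi n}},\qquad \cD_\alpha\ge1-\frac nd\ \text{ for pure pairs}.
\label{shuffle}
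\end{equation}

For $d\gg n\gg1$, Eq.~(\ref{main}) guarantees $1-\epsilon\ge[2/\pi-o(1)]/n$, while Eq.~(\ref{shuffle}) gives $1-\epsilon\le[1+o(1)]/n$. The square in $1-\epsilon\ge\kappa^2$ is thus necessary, and the prefactor cannot be raised beyond $\pi/2$ even as $\eta\to0$. In the same limit all pure pairs stay almost perfectly distinguishable although the memory is lost. This is the effect found in Ref.~\cite{hayden}, and it explains why $L$ must include mixed pairs.

The same channel produces a revival without backflow. Let $S=A\oplus A^{\otimes n}$, with $Q$ the projector onto the first summand, where the information is stored. For $c_n\le c\le1$, define a channel from $S$ to $A$ and a channel on $A$ by
\begin{equation}
\mathcal C[X]=QXQ+\tr[(\openone-Q)X]\,\tau,\qquad \Delta[X]=cX+(1-c)\tr(X)\,\tau .
\end{equation}
Let the evolution $\Phi_t$ of the whole system equal $\id$, $\mathcal C$, $\Lambda\mathcal C$ and $\Delta\mathcal C$ at $t=0,1,2,3$, and interpolate linearly in between.

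Since $\mathcal C^2=\mathcal C$, for $s<t\le1$ we have $\Phi_t=\Phi_u\Phi_s$ with $u=(t-s)/(1-s)$. No trace distance grows on this interval. On each of the other two intervals, the channels being interpolated have outputs in orthogonal subspaces, so $\|\Phi_t[X]\|$ is an affine function of $t$. Let $X$ be the difference of any two states of $S$, and put $Y=\mathcal C[X]$. At $t=1,2,3$ the norm takes the values
\begin{equation}
\|Y\|,\qquad \|\Lambda[Y]\|\in\big[\,c_n\|Y\|,\|Y\|\,\big],\qquad c\|Y\| .
\end{equation}
As $\|Y\|\le2$, the BLP measure of the whole system on $[0,3]$ is at most $c-c_n$. On the other hand $\phi_2=\Lambda$ and $\phi_3=\Delta$, so $f(2)\le1/n+1/d$ and $f(3)=c$. For $d\gg n\gg1$ this gives
\begin{equation}
f(3)\ge\Big[\sqrt{2/\pi}-o(1)\Big]\sqrt{f(2)}+N(2,3).
\end{equation}
Equation~(\ref{rev2}) is therefore optimal, up to a factor $\sqrt{2/\pi}\approx0.8$ in its first term. For $c=c_n$ the evolution is exactly Markovian in the BLP sense, and yet $f$ grows by a factor of order $\sqrt n$.

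\section{Conclusions}

The net loss of trace distance determines the worst-case error of a quantum memory within a universal factor. This holds for any number of levels, any encoding and any evolution. In particular, the equivalence between preserved and correctable quantum information \cite{blume,ticozzi} is stable, with an error that is linear in the loss and does not grow with the dimension. For the average fidelity, the qubit identity of Ref.~\cite{hinarejos} is replaced by two bounds that hold for all $d$ and can both be attained.

These results support the qualitative conclusion of that work, that NM alone does not predict the memory. They also identify what NM does control, namely how far the memory can revive beyond a square-root margin that is available without backflow.

We have not determined the best constant in the upper bound of Eq.~(\ref{main}), nor that of the square-root term in Eq.~(\ref{rev2}). For weak memories in large dimension, our examples leave gaps of $\pi/2$ and $\sqrt{\pi/2}$, respectively.

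\appendix

\section{A frame adapted to a state}
\label{appA}

We first extend Eq.~(\ref{expansion}) to Hermitian operators with a trace. Up to an overall sign, $X=p\rho^+-q\rho^-$ with $p\ge q\ge0$ and $\|X\|=p+q$. If $q=0$, then $\|\phi[X]\|=\|X\|$. Otherwise $\rho^\pm$ form a pair, and $X=p(\rho^+-\rho^-)+(p-q)\rho^-$ gives $\|\phi[X]\|\ge2p\eta-(p-q)$. In both cases
\begin{equation}
\|\phi[X]\|\ge\eta\|X\|-(1-\eta)|\tr X| .
\label{biased}
\end{equation}

Write $\rho=\sum_a\lambda_a|a\rangle\langle a|$, with the index $a$ taken modulo $d$. Consider the random operator
\begin{equation}
W=\sum_az_a\,|k-a\rangle\langle a| ,
\end{equation}
where $k$ is uniform modulo $d$. Given $k$, the phases are drawn independently for each orbit of the involution $a\mapsto k-a$. At a fixed point, $z_a$ is uniform in $\{\pm1\}$. On an orbit of two points, $z_a=z_{k-a}^*$ is uniform in $\{\pm1,\pm i\}$. Then $W$ is a Hermitian unitary that takes finitely many values $W_j$, with probabilities $p_j$. We denote the average by $\mathbb E$.

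For $a\neq b$ and given $k$, the product $z_az_b^*$ has mean zero: either its factors are independent with mean zero, or it equals $z_a^2$ with $z_a$ uniform in $\{\pm1,\pm i\}$. For $a=b$, the index $k-a$ is uniform. Hence $\mathbb E\,W|a\rangle\langle b|W=\delta_{ab}\openone/d$, which is the frame condition (\ref{frame}).

Next,
\begin{equation}
X=\tfrac12(\rho W+W\rho)=W\sum_a\frac{\lambda_a+\lambda_{k-a}}{2}|a\rangle\langle a|
\end{equation}
has $\|X\|=1$. Its diagonal part is $\sum_{a:\,2a=k}z_a\lambda_a|a\rangle\langle a|$. Let $v_k=\sum_{a:\,2a=k}\lambda_a$. Each $a$ is a fixed point for exactly one $k$, so $\mathbb E\,v_k=1/d$. Since $|\tr X|\le v_k$, Eq.~(\ref{biased}) gives
\begin{equation}
\mathbb E\|\phi[X]\|\ge\eta-\frac{1-\eta}{d}.
\end{equation}
The off-diagonal part $X'$ of $X$ is traceless and Hermitian, with $\|X'\|=1-v_k$. It is the average of $X$ over the signs at the fixed points. Convexity of the norm and Eq.~(\ref{expansion}) then give
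\begin{equation}
\mathbb E\|\phi[X]\|\ge\mathbb E\|\phi[X']\|\ge\eta-\frac{\eta}{d}.
\end{equation}
The last two inequalities together prove Eq.~(\ref{kappa}).

If $\eta$ is instead defined with pairs of unequal prior probabilities, as in the generalized BLP criterion \cite{chruscinski}, then Eq.~(\ref{expansion}) holds for all Hermitian $X$. In that case we may take $\kappa=\eta$, and $\epsilon\le1-\eta^2$.

\section{Estimates for the shuffling channel}
\label{appB}

Given a recovery $\cR$, apply it to one half of each of $n$ maximally entangled states. This yields a state $\chi$ of the output and $n$ reference systems. Let $\Omega_i$ project the output and the $i$th reference onto the maximally entangled state. Then $F_e(\cR\Lambda)=n^{-1}\tr(\chi\sum_i\Omega_i)$, where the sum is familiar from port-based teleportation \cite{ishizaka}. It has the same operator norm as the block matrix with entries $\Omega_i\Omega_l$. Since $\|\Omega_i\Omega_l\|_\infty=1/d$ for $i\ne l$, that norm is at most $1+(n-1)/d$. This proves the first bound in Eq.~(\ref{shuffle}).

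For a pair $\rho^\pm$, let $\Pi$ be the projector onto the support of $\rho^+$, and put $p=\tr\Pi/d$. Measure $\Pi$ on each of the $n$ systems and count the positive outcomes. For input $\rho^-$ the count is binomial with parameters $(n-1,p)$. For input $\rho^+$ it has the same distribution shifted by one. Testing whether the count exceeds $k$ gives
\begin{equation}
\cD\ge b_k(p)=\binom{n-1}{k}p^k(1-p)^{n-1-k},\qquad 0\le k\le n-1 .
\end{equation}
With $k=0$ and $p=1/d$, this proves the bound for pure pairs.

The remaining minimization over $p$ is known \cite{mattner}, and we include a short argument. Choose $k$ with $k/n\le p\le(k+1)/n$. As $b_k$ is log-concave, it is smallest at an end point of this interval. Its values there are $\beta_k$ and $\beta_{k+1}$, where
\begin{equation}
\beta_k=\binom nk\Big(\frac kn\Big)^k\Big(1-\frac kn\Big)^{n-k}=\frac{n!}{n^n}\,h_kh_{n-k},\qquad h_k=\frac{k^k}{k!},\quad h_0=1 .
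\end{equation}
The ratio $h_{k+1}/h_k$ equals $1$ for $k=0$ and $(1+1/k)^k$ afterwards, so it increases with $k$. Hence $h_kh_{n-k}\ge h_{n/2}^2$, and $\beta_k\ge\beta_{n/2}=c_n$. This proves $\eta\ge c_n$, and the asymptotic form of $c_n$ follows from Stirling's formula.

\section{Saturation of the average bound in large dimension}
\label{appC}

Let $d=2^m$, and label the Pauli strings $\sigma_g$ by $g\in\mathbb Z_2^{2m}$. On the Fock space $\mathcal F$ of $d^2$ fermionic modes $a_g$, put $\gamma_g=a_g+a_g^\dagger$. Let $U_g$ be the second quantization of the shift of the modes by $g$, so that $U_gU_h=U_{g+h}$ and $U_g\gamma_0U_g=\gamma_g$. The linear map $\varrho$ with $\varrho[\sigma_g]=U_g\otimes\sigma_g$ preserves products and adjoints, and is therefore completely positive. With $\Pi=\frac12(\openone+\gamma_0)\otimes\openone$ and $z=\frac12\dim\mathcal F$, the map
\begin{equation}
\phi[X]=z^{-1}\,\Pi\,\varrho[X]\,\Pi
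\end{equation}
is a channel, because $\tr\phi[\sigma_g]=d\,\delta_{g0}$. For $g\ne0$ we have $\Pi\gamma_g\Pi=0$, so $\phi[\sigma_g]^2=\Pi/(2z^2)$. Since $\tr\Pi=zd$, every Pauli pair has $\cD=1/\sqrt2$, and Eq.~(\ref{average}) gives $f\ge1/2$.

For the converse, let $\Omega$ be the maximally entangled state of a reference and $A$, and let $\tilde\Omega=(\id\otimes\varrho)[\Omega]$, which is a projector. The Choi state of $\phi$ is $\Pi\tilde\Omega\Pi/z$, and it is bounded above by $\|\Pi\tilde\Omega\Pi\|_\infty(\openone\otimes\Pi)/z$. For any recovery $\tr[\Omega\,(\openone\otimes\cR[\Pi])]=z$, and thus
\begin{equation}
F_e^\opt\le\|\Pi\tilde\Omega\Pi\|_\infty=\|\tilde\Omega\Pi\tilde\Omega\|_\infty .
\end{equation}
The unitaries $\sigma_g^*\otimes\varrho[\sigma_g]$ act as the identity on the range of $\tilde\Omega$. In the last expression we may therefore replace $\Pi$ by its average under them, $\frac12(\openone+d^{-2}\sum_g\gamma_g)$. Since $(\sum_g\gamma_g)^2=d^2\openone$, we conclude that
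\begin{equation}
\frac12\le f\le\frac12+\frac1{2d}.
\end{equation}

\end{document}
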